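\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}

\title{Homology pro stability via cross effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{A_m\}$ be a Tor-unital pro ring whose stable ranges are at most $r$, where $r\ge 2$.
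We give a short proof of Iwasa's theorem that
\[
	\{H_l(\GL_n(A_m))\}_m \to \{H_l(\GL_{n+1}(A_m))\}_m
\]
is a pro epimorphism for $n\ge 2l+r-2$ and a pro isomorphism for $n\ge 2l+r-1$.
An induction on the cross effects of the homology of affine groups takes the place of triangular spaces and Volodin spaces.
The rings need not be commutative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Homology stability for an associative ring $A$ is the assertion that, for each $l$, the map of integral homology groups
\[
	\sigma\colon H_l(\GL_n(A)) \to H_l(\GL_{n+1}(A))
\]
induced by $g\mapsto\diag(g,1)$ is bijective for large $n$.
It holds for unital rings of finite stable range, by van der Kallen \cite{vdK80} and Suslin \cite{Su82}.

For rings without unit it often fails, because it implies excision in $K$-theory.
By \cite{Su95}, excision holds exactly when $A$ is \textit{Tor-unital}, that is, when $\Tor_i^{\Z\ltimes A}(\Z,\Z)=0$ for $i>0$.
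For $\mathbb{Q}$-algebras, Suslin showed that there is no further obstruction to stability.

\begin{theorem}[Suslin \cite{Su96}]\label{thm:Suslin}
If a $\mathbb{Q}$-algebra $A$ is Tor-unital and $r\ge\max(\sr(A),2)$, then $\sigma$ is onto for $n\ge 2l+r-2$ and bijective for $n\ge 2l+r-1$.
\end{theorem}

Many more examples appear among pro rings.
A pro ring $\{A_m\}$ is \textit{Tor-unital} if $\{\Tor_i^{\Z\ltimes A_m}(\Z,\Z)\}_m$ is pro zero for each $i>0$.
Such pro rings satisfy pro excision \cite{GH06}, and the powers of any ideal in a commutative noetherian ring form one \cite{Mo18}.
Iwasa \cite{Iw16} proved the following theorem for commutative $A_m$, and expected it to hold in general.

\begin{theorem}\label{main}
Let $\{A_m\}$ be a Tor-unital pro ring, and let $r\ge 2$ be an integer with $\sr(A_m)\le r$ for all $m$.
For every $l\ge 0$,
\[
	\sigma\colon\{H_l(\GL_n(A_m))\}_m \to \{H_l(\GL_{n+1}(A_m))\}_m
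\]
is a pro epimorphism if $n\ge 2l+r-2$, and a pro isomorphism if $n\ge 2l+r-1$.
\end{theorem}

Our purpose is to give a short proof, which does not use commutativity.
Applied to a constant system, it also extends Theorem \ref{thm:Suslin} to all Tor-unital rings.

\subsection{Outline}

The difficulty is to show that affine groups have the same pro homology as their linear parts.
Iwasa obtains this, for elementary groups, from a pro acyclicity theorem for unions of triangular spaces and a joint induction on six statements about Volodin spaces and elementary groups.
He then passes to $\GL_n$ by pro stability for $K_1$.

We work with $\GL_n$ throughout, and regard $H_l(\GL_n(A)\ltimes M^n)$ as a functor of the module $M$.
It has degree at most $l$.
We show that on Tor-unital modules this bound drops by one each time $n$ grows by one beyond $l+r-2$.
So the functor is constant for $n\ge 2l+r-2$.
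The drop comes from a single conjugation by a translation (Lemma \ref{lem:key}).

In \S\ref{Affine} we set up the usual spectral sequence for affine groups, and in \S\ref{Cross} we prove two lemmas on cross effects.
The induction is in \S\ref{Vanishing}, and Theorem \ref{main} is deduced in \S\ref{Stability}.
Beyond textbook group homology \cite{Br82}, the commutative case uses one quoted result, van der Kallen's acyclicity theorem (Theorem \ref{thm:vdK}).
That theorem has no Tor-unitality hypothesis, and \cite{Iw16} quotes it too.
The noncommutative case also uses the left-right symmetry of the stable range.

Several ingredients come from earlier work.
The argument of \S\ref{Stability} is that of \cite[\S5.6]{Iw16}, which follows \cite{Su96}; the role of the $\GL_n(\Z)$-action goes back to Charney \cite{Ch84}.
The cover of a module in Lemma \ref{lem:generate} is the first step of the pseudo-free resolutions of \cite{Su95,GH06}.
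The idea of disposing of such a cover by conjugation appears in \cite[\S4.2]{Iw16}, after \cite{Su82,Su95}; there the conjugation takes place in a larger triangular group and needs commutativity.
Cross effects are due to Eilenberg and Mac Lane \cite{EM54}, and induction on the degree is familiar from twisted stability \cite{Dw80,vdK80}.
In the limit $n\to\infty$, functors of finite degree underlie Betley's vanishing theorems \cite{Be89} and Djament's generalization of Suslin's excision theorem \cite{Dj17}.

\subsection{Notation}

\begin{enumerate}[1.]
\item Rings are associative and need not have a unit, and modules are left modules.
We put $A^+=\Z\ltimes A$ and $\GL_n(A)=\ker(\GL_n(A^+)\to\GL_n(\Z))$.
We write $[n]=\{1,\dotsc,n\}$, $e_i$ for the standard rows, and $e_{ij}(a)$ for the elementary matrices.
Congruences are modulo $A$.
\item A row over $A^+$ is \textit{unimodular} if its entries generate $A^+$ as a right ideal.
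The condition $\sr(A)\le r$ of \cite{Va69} says that, for every unimodular row $x\equiv e_1$ of length $n>r$, there are $t_h\in A$ such that $(x_h+x_nt_h)_{h<n}$ is unimodular.
One has $\sr(A^\op)=\sr(A)$ \cite[Theorem 2]{Va71}.
\item Bold letters denote inverse systems over a fixed directed poset, such as a pro ring $\bA=\{A_m\}$.
An $\bA$-module is a compatible system of $A_m$-modules.
All maps and constructions are levelwise.
\item A system of abelian groups is \textit{pro zero}, written $\sim 0$, if every level receives a zero transition map.
A map is a pro epimorphism if its cokernel is pro zero, and a pro isomorphism if its kernel is also pro zero.
The pro zero systems form a Serre subcategory, so we may chase diagrams and spectral sequences modulo them.
\end{enumerate}

\section{Affine groups}\label{Affine}

In this section $A$ is a ring, $r\ge\max(\sr(A),2)$, and $M$ is any $A$-module.

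\subsection{Definitions}

Let $G_n(M)=\GL_n(A)\ltimes M^n$ be the group of matrices
\[
	(g,v)=\begin{pmatrix} g & v \\ 0 & 1 \end{pmatrix}, \qquad g\in\GL_n(A),\ v\in M^n,
\]
and put $G_n=G_n(0)=\GL_n(A)$.
The group $G_n(M)$ acts on $(A^+)^n\times M$ from the right by $(x,y)(g,v)=(xg,xv+y)$.
For $I\subset[n]$, let $P_I$ be the subgroup fixing $(e_i,0)$ for all $i\in I$.
If the indices in $I$ are listed last, then $P_I$ consists of the pairs
\begin{equation}\label{eq:blocks}
	g=\begin{pmatrix} g' & u \\ 0 & 1 \end{pmatrix}, \qquad v=\begin{pmatrix} v' \\ 0 \end{pmatrix}.
\end{equation}
Sending such a pair to $(g',(u,v'))$ gives an isomorphism
\begin{equation}\label{eq:stabilizer}
	P_I\cong G_{n-p}(A^{\oplus p}\oplus M), \qquad p=|I|.
\end{equation}
Let $X_n(M)$ be the simplicial complex whose simplices are the sets $\{(e_i,0)\gamma\}_{i\in I}$ with $\emptyset\ne I\subset[n]$ and $\gamma\in G_n(M)$.

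\subsection{Van der Kallen's acyclicity}

A \textit{frame} is a family $f=(f_i)_{i\in I}$ of rows $f_i\equiv e_i$ in $(A^+)^n$, with $I\subset[n]$, which has a right inverse as a matrix.
Equivalently, the rows form a basis of a direct summand.
The nonempty frames are the simplices of a simplicial complex $U_n$.

\begin{theorem}[van der Kallen \cite{vdK80}, Suslin {\cite[\S2]{Su96}}]\label{thm:vdK}
For any ring $A$, we have $\tilde H_q(U_n)=0$ whenever $q<n-\sr(A)$.
\end{theorem}

This form, for rings without unit, is Suslin's; it is recalled in \cite[\S5.2]{Iw16}.
We transfer it to $X_n(M)$ by column operations.

\begin{corollary}\label{cor:vdK}
We have $\tilde H_q(X_n(M))=0$ whenever $q<n-r$.
\end{corollary}
\begin{proof}
Call a family of rows $f_i\equiv e_i$ \textit{completable} if there is $g\in G_n$ with $f_i=e_ig$ for all $i$.
These families form the subcomplex $X_n(0)$ of $U_n$, and $G_n$ acts on both complexes.
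We use three observations.
\begin{enumerate}[(a)]
\item A row $x\equiv e_i$ with $x_i+x_j=1$ for some $j\ne i$ is completable.
Indeed, put $t=e_{ji}(1)$ and $g=\prod_{h\ne i}e_{ih}(x_h)\in G_n$.
Then $xt=e_ig$ and $e_it=e_i$, so $x=e_i\,tgt^{-1}$.
\item Suppose that $f_h=e_h$ for $h\in K$, and let $\bar f$ be obtained by deleting the rows and columns in $K$, so that $f=\left(\begin{smallmatrix}1&0\\ *&\bar f\end{smallmatrix}\right)$.
If $f$ is a frame, so is $\bar f$.
If $\bar f$ is completable, so is $f$.
\item If the part $(x_h)_{h\in S}$ of a row $x$ is unimodular, we can add arbitrary elements of $A$ to the other entries, using matrices $e_{hj}(a)$ with $h\in S$, $j\notin S$, $a\in A$.
These matrices fix the standard rows indexed outside $S$.
\end{enumerate}

First, a unimodular row $x\equiv e_i$ of length greater than $r$ is completable.
Indeed, pick $j\ne i$.
By the stable range condition we may assume that $(x_h)_{h\ne j}$ is unimodular.
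By (c) we may assume that $x_j=1-x_i$, and then (a) applies.
By (b) and induction on the number of rows, every frame with at most $n-r$ rows is completable.

Next, let $f$ be a frame with $n-r+1$ rows.
We claim that its boundary bounds in $X_n(0)$.
We may assume that $f$ consists of the rows $e_h$ for $h\in K$, where $|K|=n-r$, and of one more row $x\equiv e_i$.
By (b) and (c) we may assume that $x_h=1-x_i$ for all $h\in K$.
Since $r\ge2$, there is an index $j\notin K\cup\{i\}$.
Replacing any one row of $f$ by $e_j$ gives a completable family: this is clear for the row $x$, and follows from (a) and (b) for a row $e_h$.
So $X_n(0)$ contains the cone with apex $e_j$ over the boundary of $f$, which proves the claim.
It follows that, for $q<n-r$, a $q$-cycle of $X_n(0)$ which bounds in $U_n$ also bounds in $X_n(0)$.
Theorem \ref{thm:vdK} now gives the case $M=0$.

Finally, a simplex of $X_n(M)$ is a completable frame with an arbitrary element of $M$ attached to each row.
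Let $B=A\times M$, with product $(a,y)(a',y')=(aa',0)$.
The kernel of $B^+\to A^+$ has square zero, so unimodularity and invertibility can be tested over $A^+$.
Hence $\sr(B)\le r$, and the complex of completable frames over $B$ is $X_n(M^n)$.
By the case already treated, this complex is acyclic in the stated range, and so is its retract $X_n(M)$.
\end{proof}

\subsection{The spectral sequence}

Grade the augmented chain complex of $X_n(M)$ by the number of vertices.
Its term of degree $p\ge0$ is $\bigoplus_{|I|=p}\Z[P_I\backslash G_n(M)]$, and it is exact in degrees $\le n-r$.
Taking the hyperhomology of $G_n(M)$ and using Shapiro's lemma, we obtain a first quadrant spectral sequence with
\begin{equation}\label{eq:ss}
	E^1_{p,q}=\bigoplus_{I\subset[n],\,|I|=p}H_q(P_I), \qquad E^\infty_{p,q}=0 \quad\text{for } p+q\le n-r.
\end{equation}
Here $E^1_{0,q}=H_q(G_n(M))$, and $d^1$ is the alternating sum of the maps induced by the inclusions $P_I\subset P_{I\setminus\{i\}}$.
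Both \eqref{eq:stabilizer} and \eqref{eq:ss} are natural in the pair $(A,M)$.

\section{Cross effects and Tor-unital modules}\label{Cross}

\subsection{Cross effects}

Let $M=M_1\oplus\dotsb\oplus M_k$ with $k\ge1$.
Let $\pi_i$ be the endomorphism of $M$ which is zero on $M_i$ and the identity on the other summands.
The $\pi_i$ induce commuting idempotents on any abelian group or spectral sequence that depends functorially on $M$.
Put $\epsilon=\prod_i(1-\pi_{i*})$ and define the \textit{cross effect}
\[
	F_{n,l}(M_1,\dotsc,M_k):=\epsilon H_l(G_n(M)).
\]
It is a natural direct summand of $H_l(G_n(M))$.
For $k=1$ we have
\begin{equation}\label{eq:cr1}
	H_l(G_n(M))=H_l(G_n)\oplus F_{n,l}(M).
\end{equation}
Given further modules $N$ and $N'$, we can decompose along the idempotents that kill them.
This gives
\begin{align}
	\epsilon H_l(G_n(N\oplus M)) &= F_{n,l}(M_1,\dotsc,M_k)\oplus F_{n,l}(N,M_1,\dotsc,M_k), \label{eq:cr2} \\
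	F_{n,l}(N\oplus N',-) &= F_{n,l}(N,-)\oplus F_{n,l}(N',-)\oplus F_{n,l}(N,N',-). \label{eq:cr3}
\end{align}
In \eqref{eq:cr2} the $\pi_i$ act as the identity on $N$.
In \eqref{eq:cr3} the dash stands for $M_2,\dotsc,M_k$, and the inclusions and projections of the first two summands are induced by those of $N\oplus N'$.

\begin{lemma}\label{lem:top}
The group $F_{n,l}(M_1,\dotsc,M_k)$ is zero if $k>l$.
If $k=l<n$, it is naturally a quotient of $(M_1/AM_1)^n\otimes M_2^n\otimes\dotsb\otimes M_k^n$.
\end{lemma}
\begin{proof}
By the Eilenberg--Zilber theorem, $\epsilon H_*(M^n)$ is the homology of the tensor product of the reduced chain complexes of the spaces $B(M_i^n)$.
So it is zero in degrees below $k$, and equals $V=M_1^n\otimes\dotsb\otimes M_k^n$ in degree $k$.
Apply $\epsilon$ to the spectral sequence $H_p(G_n,H_q(M^n))\Rightarrow H_{p+q}(G_n(M))$.
We find that the cross effect is zero for $l<k$, and equals the coinvariants $V_{G_n}$ for $l=k$.

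Write $y^{(i)}$ for the column with $y$ in place $i$ and zeros elsewhere.
Let $z=y_2^{(i_2)}\otimes\dotsb\otimes y_k^{(i_k)}$, and let $y\in M_1$, $a\in A$, $i\in[n]$.
If $k<n$, there is an index $j\notin\{i,i_2,\dotsc,i_k\}$, and
\[
	(e_{ij}(a)-1)(y^{(j)}\otimes z)=(ay)^{(i)}\otimes z.
\]
Thus all elements $(ay)^{(i)}\otimes z$ vanish in $V_{G_n}$.
\end{proof}

\subsection{Tor-unital modules}

Let $\bA$ be a Tor-unital pro ring.

\begin{definition}
An $\bA$-module $\bM$ is \textit{Tor-unital} if $\Tor_i^{\bA^+}(\Z,\bM)\sim0$ for all $i\ge0$.
\end{definition}

For $i=0$ this says that $\bM/\bA\bM\sim0$.
Pro zero modules are Tor-unital, and if two terms of a short exact sequence are Tor-unital, so is the third.
For any system of sets $\mathbf{S}$, the module $\bA\otimes\Z[\mathbf{S}]$ is Tor-unital, because
\[
	\Tor_i^{\bA^+}(\Z,\bA\otimes\Z[\mathbf{S}])\cong\Tor_{i+1}^{\bA^+}(\Z,\Z)\otimes\Z[\mathbf{S}].
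\]
In particular, the modules $\bA^{\oplus p}$ are Tor-unital.

For an element $y$ of an $A$-module $M$, let $\rho_y\colon A\to M$ be the linear map $a\mapsto ay$.

\begin{lemma}\label{lem:generate}
Fix $n$, $l$ and $\bA$-modules $\bM_2,\dotsc,\bM_k$, and put
\[
	T_q(\bN)=F_{n,q}(\bN,\bM_2,\dotsc,\bM_k), \qquad T_q(\bN,\bN')=F_{n,q}(\bN,\bN',\bM_2,\dotsc,\bM_k).
\]
Assume that, for every Tor-unital $\bN$, we have $T_l(\bN,\bN)\sim0$ and $T_q(\bN)\sim0$ for $q<l$.
Let $\bM_1$ be Tor-unital, and let $\bW\subset T_l(\bM_1)$ be generated, at each level, by the images of all the maps $\rho_{y*}$.
Then $T_l(\bM_1)/\bW\sim0$.
\end{lemma}
\begin{proof}
Let $\bQ=\bA\otimes\Z[\bM_1]$.
The maps $\rho_y$ add up to a levelwise surjection $\bQ\to\bA\bM_1$; let $\bK$ be its kernel.
Since $\bM_1/\bA\bM_1\sim0$, the modules $\bA\bM_1$ and $\bK$ are Tor-unital.
We first show that both maps
\[
	T_l(\bQ)\to T_l(\bA\bM_1)\to T_l(\bM_1)
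\]
are pro epimorphisms.
For the second, note that each level of $\bM_1$ receives a transition map which lands in $\bA\bM_1$.
The corresponding transition map of $T_l(\bM_1)$ factors through $T_l(\bA\bM_1)$.

For the first, we use \v{C}ech nerves.
Let $\Gamma_0\to\Gamma$ be a surjection of groups, and let $\Gamma_p$ be its $(p+1)$-fold fibre power.
For each $q$, the complex $\Z[\Gamma_\bullet^q]$ is a resolution of $\Z[\Gamma^q]$, because $\Gamma_0^q\to\Gamma^q$ has a set-theoretic section.
So the bar complexes give a natural spectral sequence $E^1_{p,q}=H_q(\Gamma_p)\Rightarrow H_{p+q}(\Gamma)$.
Apply this to $G_n(\bQ\oplus\bM')\to G_n(\bA\bM_1\oplus\bM')$, where $\bM'=\bM_2\oplus\dotsb\oplus\bM_k$, and take the image of $\epsilon$.
The $(p+1)$-fold fibre power of $\bQ$ over $\bA\bM_1$ is isomorphic to $\bQ\oplus\bK^{\oplus p}$, so we get
\[
	E^1_{p,q}=T_q(\bQ\oplus\bK^{\oplus p})\Rightarrow T_{p+q}(\bA\bM_1).
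\]
The rows $q<l$ are pro zero by assumption.
Hence the edge map $T_l(\bQ)\to T_l(\bA\bM_1)$ is a pro epimorphism.

Now work at one level, where $Q$ is a direct sum of copies of $A$.
The functor $T_l$ commutes with filtered colimits.
If $N$ and $N'$ are sums over disjoint finite sets of these copies, then $T_l(N,N')\to T_l(Q)$ factors through the map
\[
	T_l(Q,Q)\subset T_l(Q\oplus Q)\to T_l(Q)
\]
induced by addition.
By \eqref{eq:cr3} and induction on the number of copies, $T_l(Q)$ is therefore generated by the copies of $T_l(A)$ and the image of $T_l(Q,Q)$.
The copies of $T_l(A)$ map into $W$.
Thus $T_l(\bQ,\bQ)\to T_l(\bM_1)/\bW$ is a pro epimorphism, and its source is pro zero.
\end{proof}

\section{Pro vanishing of cross effects}\label{Vanishing}

\subsection{The key lemma}

Let $A$ be any ring and $M=M_1\oplus\dotsb\oplus M_k$.
For $i\in[n]$, consider the inclusion
\[
	\lambda_i\colon G_{n-1}(A\oplus M)\cong P_{\{i\}}\subset G_n(M).
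\]
Fix $l$, and abbreviate
\[
	T(N)=F_{n-1,l}(N,M_2,\dotsc,M_k), \qquad T(N,N')=F_{n-1,l}(N,N',M_2,\dotsc,M_k).
\]
We regard
\[
	T(A\oplus M_1)=T(A)\oplus T(M_1)\oplus T(A,M_1)
\]
as a subgroup of $H_l(G_{n-1}(A\oplus M))$, the source of $\lambda_{i*}$.

\begin{lemma}\label{lem:key}
For $y\in M_1$ and $z\in T(A)$, the element $\rho_{y*}z\in T(M_1)$ satisfies
\[
	\lambda_{i*}(\rho_{y*}z)\in\lambda_{i*}T(A,M_1).
\]
\end{lemma}
\begin{proof}
Let $w\in M^n$ be the column with $y$ in place $i$ and zeros elsewhere.
Then
\[
	(1,w)^{-1}(g,v)(1,w)=(g,\,v+(g-1)w).
\]
This inner automorphism of $G_n(M)$ preserves $P_{\{i\}}$.
In the notation of \eqref{eq:blocks}, it sends $(g',(u,v'))$ to $(g',(u,v'+uy))$.
So its restriction is induced by the automorphism $\theta(a,b)=(a,b+ay)$ of the module $A\oplus M$.
Inner automorphisms act trivially on homology, whence $\lambda_{i*}\theta_*=\lambda_{i*}$.

Now $\theta$ is the identity on $M$, and its restriction to $A$ is $(\mathrm{id},\rho_y)\colon A\to A\oplus M_1$.
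Therefore $\theta_*z=z+\rho_{y*}z+z'$ for some $z'\in T(A,M_1)$.
Applying $\lambda_{i*}$, we get $\lambda_{i*}(\rho_{y*}z)=-\lambda_{i*}z'$.
\end{proof}

\subsection{The pro vanishing theorem}

From now on, $\bA$ and $r$ are as in Theorem \ref{main}.

\begin{theorem}\label{thm:vanishing}
Let $n,l\ge0$ and $k\ge1$ satisfy $n+k\ge 2l+r-1$.
Then $F_{n,l}(\bM_1,\dotsc,\bM_k)\sim0$ for all Tor-unital $\bA$-modules $\bM_1,\dotsc,\bM_k$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:top} settles the case $k>l$.
It also settles the case $k=l$, since then $n\ge l+r-1>l$ and $\bM_1/\bA\bM_1\sim0$.

We proceed by induction on $n$, for all $l$, $k$ and all modules at once.
We may assume that $k<l$, so that $l\le n-r$.
Apply $\epsilon$ to the spectral sequence \eqref{eq:ss} for $\bM_1\oplus\dotsb\oplus\bM_k$.
Then
\[
	\epsilon E^1_{0,l}=F_{n,l}(\bM_1,\dotsc,\bM_k), \qquad \epsilon E^\infty_{0,l}=0.
\]
By \eqref{eq:stabilizer} and \eqref{eq:cr2}, $\epsilon E^1_{p,q}$ is a finite sum of copies of
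\[
	F_{n-p,q}(\bM_1,\dotsc,\bM_k)\oplus F_{n-p,q}(\bA^{\oplus p},\bM_1,\dotsc,\bM_k).
\]
For $p\ge2$ and $q=l+1-p$, we have $(n-p)+k\ge 2q+r-1$, so these terms are pro zero by induction.
They account for all differentials into position $(0,l)$ other than $d^1$.
Hence
\[
	d^1=\sum_i\lambda_{i*}\colon\bigoplus_{i=1}^n\bigl(T(\bM_1)\oplus T(\bA,\bM_1)\bigr)\to F_{n,l}(\bM_1,\dotsc,\bM_k)
\]
is a pro epimorphism.
It remains to show that its image is pro zero.

We have
\[
	(n-1)+(k+1)\ge 2l+r-1 \qquad\text{and}\qquad (n-1)+k\ge 2q+r-1 \quad\text{for } q<l.
\]
So, by induction, $T(\bA,\bM_1)\sim0$, and the assumptions of Lemma \ref{lem:generate} hold with $n-1$ in place of $n$.
That lemma gives $T(\bM_1)/\bW\sim0$, while Lemma \ref{lem:key} gives $\lambda_{i*}\bW\subset\lambda_{i*}T(\bA,\bM_1)\sim0$.
Thus the image of $d^1$ is pro zero.
\end{proof}

Taking $k=1$ and using \eqref{eq:cr1}, we obtain the following.

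\begin{corollary}\label{cor:affine}
If $\bM$ is Tor-unital and $n\ge 2l+r-2$, then the inclusion and the projection induce mutually inverse pro isomorphisms
\[
	H_l(\GL_n(\bA))\rightleftarrows H_l(\GL_n(\bA)\ltimes\bM^n).
\]
\end{corollary}

\section{Homology pro stability}\label{Stability}

We now work in the abelian category of systems modulo pro zero systems, and write $h_q(n)=H_q(\GL_n(\bA))$.

\subsection{The conjugation action}

\begin{lemma}\label{lem:action}
If $n\ge 2q+r-2$, then conjugation by any $\gamma\in\GL_{n+1}(\Z)$ satisfies $\gamma_*\sigma=\sigma\colon h_q(n)\to h_q(n+1)$.
\end{lemma}
\begin{proof}
The elements $\gamma$ with this property form a subgroup.
So it is enough to treat the generators $\diag(1,\dotsc,1,-1)$, $e_{i,n+1}(1)$ and $e_{n+1,i}(1)$, for $i\in[n]$.
The first centralizes $G_n$.

The embedding $G_n\subset G_{n+1}$ factors through the affine group $G_n(\bA)$.
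Conjugation by $e_{i,n+1}(1)$ preserves this affine group and does not change the projection to $G_n$.
By Corollary \ref{cor:affine}, it induces the identity on $H_q(G_n(\bA))$.
This settles $e_{i,n+1}(1)$.

The pro ring $\bA^\op$ satisfies the same hypotheses as $\bA$.
The isomorphisms $\GL_n(\bA)\cong\GL_n(\bA^\op)$, $g\mapsto(g^{-1})^{\mathsf T}$, commute with stabilization and reduce the case of $e_{n+1,i}(1)$ to the previous one.
\end{proof}

\subsection{Homology pro stability for $\GL_n$}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $l$, the case $l=0$ being trivial.
Let $l\ge1$, and consider the spectral sequence \eqref{eq:ss} for $G_{n+1}$, with $M=0$.

Let $\Lambda_p$ be the free abelian group on the $p$-element subsets of $[n+1]$.
With the usual differential $\partial$, this is the augmented chain complex of a simplex, so it is contractible.
The inclusions $G_{n+1-p}\subset G_{n+1-p}(\bA^{\oplus p})\cong P_I$ give maps
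\[
	\Lambda_p\otimes h_q(n+1-p)\to E^1_{p,q}.
\]
For $n+1-p\ge 2q+r-2$, these are isomorphisms by Corollary \ref{cor:affine}.
In the same range they identify the differential $d^1$ leaving $E^1_{p,q}$ with $\partial\otimes\sigma$.
Indeed, $P_I\subset P_{I\setminus\{i\}}$ restricts to an embedding $G_{n+1-p}\to G_{n+2-p}$ which is conjugate to the standard one by a permutation matrix, and Lemma \ref{lem:action} applies.

We claim that
\begin{equation}\label{eq:E2}
	E^2_{p,q}=0 \qquad\text{if } p\ge1,\ q<l \text{ and } n-p\ge 2q+r-2.
\end{equation}
This term is the homology of
\[
	\Lambda_{p+1}\otimes h_q(n-p)\xrightarrow{\partial\otimes\sigma}\Lambda_p\otimes h_q(n+1-p)\xrightarrow{\partial\otimes\sigma}\Lambda_{p-1}\otimes h_q(n+2-p).
\]
By induction, the first $\sigma$ is an epimorphism and the second is an isomorphism.
So the homology is $H_p(\Lambda_\bullet\otimes h_q(n+1-p))=0$, as claimed.

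Let $n\ge 2l+r-2$.
Then $l\le n+1-r$, so $E^\infty_{0,l}=0$.
By \eqref{eq:E2}, $E^2_{p,l+1-p}=0$ for $p\ge2$.
Hence $E^2_{0,l}=0$, which means that $\partial\otimes\sigma\colon\Lambda_1\otimes h_l(n)\to h_l(n+1)$ is an epimorphism.
Therefore $\sigma$ is an epimorphism.

Let $n\ge 2l+r-1$.
Then $l+1\le n+1-r$, so $E^\infty_{1,l}=0$.
By \eqref{eq:E2}, $E^2_{p,l+2-p}=0$ for $p\ge3$.
Hence $E^2_{1,l}=0$, which means that
\[
	\Lambda_2\otimes h_l(n-1)\xrightarrow{\partial\otimes\sigma}\Lambda_1\otimes h_l(n)\xrightarrow{\partial\otimes\sigma}h_l(n+1)
\]
is exact.
The second map is the epimorphism $\partial\otimes1\colon\Lambda_1\otimes h_l(n)\to h_l(n)$ followed by $\sigma$, and $\partial\otimes1$ already kills the image of the first map.
Therefore $\sigma\colon h_l(n)\to h_l(n+1)$ is also a monomorphism.
\end{proof}

\end{document}
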